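\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\textnormal{Vol}}
\newcommand{\diam}{\textnormal{diam}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}

\title{Oscillation of correlation integrals and crossing volumes for lattice self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

For a separated lattice self-similar measure, renewal theory shows that the correlation integral behaves like a power of the radius times a log-periodic function. It does not tell whether this function is constant. We settle the question on the line: whatever the overlaps, the correlation integral of a lattice self-similar measure obeys an exact power law only if the measure has a square integrable density. Under the open set condition, we prove oscillation of the moments of every order $q\neq1$, on the line and in the plane, when the correlation dimension is less than $1$. In dimension $s>d-1$, we show that an exact power law forces decay of the Fourier transform. Oscillation follows for the Sierpi\'nski gasket and carpet and for the Menger sponge. It also follows that the Von Koch snowflake has no crossing volume, so that its heat loss and its Kuznecov remainder have no asymptotic coefficient.

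\paragraph{Notations}
We write $B(x,r)$ for the closed Euclidean ball, $E_r=E+B(0,r)$, and $\Vol$ for Lebesgue measure. The Fourier transform is $\widehat f(\xi)=\int e^{-2\pi i x\cdot\xi}f(x)\,dx$. The image of a measure $\mu$ by a map $\phi$ is $\phi\mu$. Positive constants $c,C$ may change at each occurrence. They depend on the set or measure under study and on fixed exponents, but never on the parameters $n,h,r,R,\kappa,\xi$.

\section*{Background}

Let $\mu$ be a compactly supported probability measure on $\R^d$. Its moments at scale $r$ and its Fourier energy are
\[
M_q(r)=\int\mu(B(x,r))^{q-1}\,\mu(dx),\qquad S(\lambda)=\int_{|\xi|\le\lambda}|\widehat\mu(\xi)|^2\,d\xi .
\]
The \emph{correlation integral} $M_2(r)$ is the probability that two independent samples of $\mu$ lie within distance $r$. It is commonly used to estimate fractal dimensions, and numerical work has long shown oscillations around the expected power law \cite{BP,SFS}.

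For self-similar measures with suitable separation, Strichartz \cite{Str} and Lau and Wang \cite{LW} proved that the normalised energy is asymptotic to a multiplicatively periodic function. This function is constant in the non-lattice case. Lalley \cite{Lal} and Olsen \cite{Ols} obtained the same alternative for covering numbers and for multifractal moments. In the lattice case these arguments leave open the possibility that the periodic function is constant too. To our knowledge, this had been excluded only in particular cases, such as the middle-third Cantor measure. The parallel problem for the Minkowski content is Lapidus's conjecture, which Kombrink and Winter proved on the line \cite{KW}.

The same question arises for a bounded set $\Omega\subset\R^d$ whose boundary has dimension $s$. Put
\begin{align*}
\X(r)&=\int_\Omega\int_{\Omega^c}\1_{|x-y|\le r}\,dy\,dx,\qquad
T(\lambda)=\int_{|\xi|>\lambda}|\widehat{\1_\Omega}(\xi)|^2\,d\xi,\\
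H(t)&=\int_\Omega\int_{\Omega^c}(4\pi t)^{-d/2}e^{-|x-y|^2/4t}\,dy\,dx .
\end{align*}
Here $H$ is the heat loss of $\Omega$, studied in \cite{BG}. Hu and Xi \cite{HX} call the limit of $r^{s-2d}\X(r)$, suitably normalised, the \emph{crossing volume}. They prove that its existence is equivalent to a two-term Kuznecov formula, and that it exists for a class of non-lattice self-similar boundaries. For lattice boundaries, their basic example being the Von Koch snowflake, their theorem provides a periodic profile but does not assert that it is non-constant.

\section*{Approach and main results}

Our first result answers the question on the line, with no separation assumption. For a lattice self-similar measure $\mu$ on $\R$, Theorem~\ref{th:line} states that
\begin{equation}\label{eq:intro-line}
M_2(r)\sim\ell r^\alpha\ \text{ for some }\ell,\alpha\in(0,\infty)
\quad\Longleftrightarrow\quad \mu\text{ has a density in }L^2 .
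\end{equation}
Under the open set condition we treat all $q\neq1$ (Theorem~\ref{th:moments}). On the line, every normalised moment then oscillates, unless the weights equal the contraction ratios.

Both proofs locate a singularity in the law of the difference of two samples. This law is singular at the origin, and two cylinders that are translates of each other reproduce the singularity at a non-zero distance. In the lattice case, the copies coming from all cylinders of a given size fall on finitely many distances. They add up to a spike, which a power law cannot have. With overlaps, the difficulty is to show that enough cylinders nearly coincide. We deduce this from the assumed power law, by a harmonic mean inequality on the Fourier side.

In dimension $s>d-1$ we look for the spike in frequency. Theorem~\ref{th:decay} shows that an exact power law forces $\widehat\mu(\xi)\to0$ for a measure, and $\widehat{\1_\Omega}(\xi)=o(|\xi|^{s-d})$ for a set. For the Von Koch snowflake, with $s=\ln4/\ln3$, we deduce that
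\begin{equation}\label{eq:intro-koch}
0<\liminf_{r\to0}\frac{\X(r)}{r^{4-s}}<\limsup_{r\to0}\frac{\X(r)}{r^{4-s}}<\infty ,
\end{equation}
and that $t^{s/2-1}H(t)$ and $\lambda^{2-s}T(\lambda)$ have no finite limit (Theorem~\ref{th:koch}).

We do not treat all lattice measures in $\R^d$ for $d\ge2$. Remark~\ref{rem:open} lists what remains open.

\section*{Plan}

Section~\ref{sec:prelim} collects facts on self-similar measures and the Tauberian equivalences. Section~\ref{sec:small} deals with correlation dimension less than $1$. Section~\ref{sec:large} deals with dimension greater than $d-1$, and ends with examples showing that both thresholds are needed.

\section{Self-similar measures}\label{sec:prelim}

\subsection{Cylinders}

Let $\phi_i$, $i\in I$, be finitely many contracting similarities of $\R^d$ with ratios $r_i\in(0,1)$ and no common fixed point. Let $p_i>0$ be weights with sum $1$. The self-similar measure $\mu$ is the probability measure satisfying $\mu=\sum_ip_i\,\phi_i\mu$, and $K$ denotes its support. For a word $w=i_1\dots i_m$, we put $\phi_w=\phi_{i_1}\circ\dots\circ\phi_{i_m}$, and we define $r_w,p_w$ as the corresponding products. For $q\in\R$, the exponent $\tau(q)$ is defined by
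\[
\sum_ip_i^q\,r_i^{-\tau(q)}=1 .
\]

We always assume that the system is \emph{lattice}: $r_i=\theta^{k_i}$ for some $\theta\in(0,1)$ and positive integers $k_i$. For $n\ge1$, let $\W_n$ be the set of words $w$ such that $r_w\le\theta^n$ and no proper prefix of $w$ has this property. Every infinite word has exactly one prefix in $\W_n$. Hence
\begin{equation}\label{eq:cut}
\mu=\sum_{w\in\W_n}p_w\,\phi_w\mu,\qquad \sum_{w\in\W_n}p_w^q\,r_w^{-\tau(q)}=1 .
\end{equation}
For $w\in\W_n$, the number $r_w/\theta^n$ lies in the finite set
\[
\A=\{\theta^j:\ 0\le j<\max_ik_i\},
\]
which does not depend on $n$. This is the only way in which the lattice property is used. In particular, \eqref{eq:cut} gives
\begin{equation}\label{eq:sumq}
\sum_{w\in\W_n}p_w^q\ge c\,\theta^{n\tau(q)} .
\end{equation}

The \emph{open set condition} asks for a non-empty bounded open set $U$ such that the $\phi_i(U)$ are disjoint subsets of $U$. Then $K\subset\overline U$, and by Schief's theorem \cite{Sch} we can choose $U$ with $U\cap K\ne\emptyset$.

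\begin{lemma}\label{lem:diag}
For $0<h\le1$ we have $M_2(h)\ge c\,h^{\tau(2)}$.
\end{lemma}

\begin{proof}
Take the least $n\ge1$ with $\theta^n\diam(K)\le h$, so that $\theta^n\ge ch$. Two points of the same set $\phi_w(K)$, $w\in\W_n$, are within distance $h$. Thus $M_2(h)\ge\sum_{w\in\W_n}p_w^2$ by \eqref{eq:cut}. We conclude by \eqref{eq:sumq}, since $\tau(2)>0$.
\end{proof}

We will need two cylinders that are translates of each other.

\begin{assumption}\label{ass:twin}
There are non-empty words $u,v$ and a vector $y\neq0$ such that $\phi_u(x)=\phi_v(x)+y$ for all $x$.
\end{assumption}

\begin{lemma}\label{lem:twin}
Assumption~\ref{ass:twin} holds if $d\le2$.
\end{lemma}

\begin{proof}
Choose $i,j$ such that $\phi_i$ and $\phi_j$ have different fixed points. The maps $f=\phi_i\circ\phi_i$ and $g=\phi_j\circ\phi_j$ preserve orientation, so their linear parts commute. Hence $f\circ g-g\circ f$ is a constant $y$. Commuting contractions have the same fixed point, so $y\ne0$. Take $u=iijj$ and $v=jjii$.
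\end{proof}

\subsection{Passing between space and frequency}

We use Karamata's theorem in the following form \cite[Section 1.7]{BGT}. Let $m$ be a positive measure on $[0,\infty)$ with finite Laplace transform, and let $\beta>0$, $\ell\ge0$. Then $x^{-\beta}m([0,x])\to\ell$ as $x\to\infty$ (resp. $x\to0$) if and only if $t^\beta\int e^{-tx}m(dx)\to\ell\,\Gamma(\beta+1)$ as $t\to0$ (resp. $t\to\infty$). If moreover $m$ has a monotone density $f$, this is equivalent to $x^{1-\beta}f(x)\to\ell\beta$.

\begin{lemma}\label{lem:tauber}
In each of the following lists, if one function has a finite limit, then so do the others, and the limits are positive multiples of each other. Limits are taken as $r,t\to0$ and $\lambda\to\infty$.
\begin{enumerate}
\item $r^{-\alpha}M_2(r)$ and $\lambda^{\alpha-d}S(\lambda)$, for a compactly supported probability measure and $0<\alpha<d$.
\item $r^{-d-\gamma}\X(r)$, $t^{-\gamma/2}H(t)$ and $\lambda^\gamma T(\lambda)$, for a bounded Borel set and $0<\gamma<1$.
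\end{enumerate}
\end{lemma}

\begin{proof}
Parseval's formula gives
\[
\int e^{-\pi r^2/t}\,dM_2(r)=t^{d/2}\int e^{-\pi t\lambda^2}\,dS(\lambda)
\]
and
\begin{align*}
(4\pi t)^{-d/2}\int e^{-r^2/4t}\,d\X(r)=H(t)
&=\int\big(1-e^{-4\pi^2t|\xi|^2}\big)|\widehat{\1_\Omega}(\xi)|^2\,d\xi\\
&=4\pi^2t\int_0^\infty e^{-4\pi^2tx}\,T(\sqrt x)\,dx .
\end{align*}
Apply Karamata's theorem in the variables $r^2$, $\lambda^2$ and $x$, noting that $T$ is monotone.
\end{proof}

We also use the classical Fej\'er inequality. Let $\sigma$ be a finite positive measure on $\R$ with $\widehat\sigma\ge0$, and let $h=1/(2R)$. Then
\begin{equation}\label{eq:fejer}
\sigma([-h,h])\ge\int\Big(1-\frac{|x|}h\Big)_+\sigma(dx)
=h\int\Big(\frac{\sin\pi h\xi}{\pi h\xi}\Big)^2\widehat\sigma(\xi)\,d\xi
\ge\frac{2}{\pi^2R}\int_{-R}^R\widehat\sigma .
\end{equation}

\section{Correlation dimension less than one}\label{sec:small}

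\subsection{Measures on the line}

No separation is assumed in this subsection.

\begin{theorem}\label{th:line}
Let $\mu$ be a lattice self-similar measure on $\R$. For $0<\alpha<1$, neither $r^{-\alpha}M_2(r)$ nor $\lambda^{\alpha-1}S(\lambda)$ converges to a positive finite limit. Consequently \eqref{eq:intro-line} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tauber}, it is enough to consider $M_2$. Suppose that $M_2(r)\sim\ell r^\alpha$ with $0<\ell<\infty$. Then $M_2(r)\le Cr^\alpha$ for all $r>0$.

Let $\eta$ be the law of the difference of two independent samples of $\mu$, and set $\eta_n(E)=\theta^{-n\alpha}\eta(\theta^nE)$. These measures are symmetric, and $\eta_n([-r,r])$ is at most $Cr^\alpha$ and tends to $\ell r^\alpha$. So they converge, vaguely and as tempered distributions, to
\[
\eta_\infty(dx)=\tfrac12\ell\alpha|x|^{\alpha-1}dx .
\]
Taking Fourier transforms, we obtain for some $\ell'>0$
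\begin{equation}\label{eq:vague}
\widehat{\eta_n}(\xi)\,d\xi=\theta^{-n\alpha}|\widehat\mu(\theta^{-n}\xi)|^2\,d\xi\ \longrightarrow\ \ell'|\xi|^{-\alpha}d\xi .
\end{equation}
The measures in \eqref{eq:vague} are positive, so this convergence is also vague.

\medskip
\noindent\emph{Step 1: many cylinders nearly coincide.}
For $w\in\W_n$, write $\phi_w(x)=\theta^n(a_wx+b_w)$. The slope $a_w$ belongs to the finite set $\A^\pm=\A\cup(-\A)$. For $a\in\A^\pm$, define
\[
\nu_{n,a}=\sum_{\substack{w\in\W_n\\a_w=a}}p_w\,\delta_{b_w},\qquad
\sigma_{n,a}=\theta^{-n\alpha}\sum_{\substack{w,w'\in\W_n\\a_w=a_{w'}=a}}p_wp_{w'}\,\delta_{b_w-b_{w'}} .
\]
Then $\widehat{\sigma_{n,a}}=\theta^{-n\alpha}|\widehat{\nu_{n,a}}|^2\ge0$. We claim that there is $c_0>0$ such that, for every $h>0$,
\begin{equation}\label{eq:atom}
\liminf_{n\to\infty}\sum_{a\in\A^\pm}\sigma_{n,a}([-h,h])\ge c_0 .
\end{equation}

Let $R=1/(2h)$ and
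\[
V(\xi)=R^{-\alpha}+\sum_{a\in\A^\pm}|\widehat\mu(a\xi)|^2 .
\]
Inequality \eqref{eq:fejer}, applied to $\eta$, gives $S(\lambda)\le C\lambda^{1-\alpha}$ for all $\lambda>0$. Therefore
\begin{equation}\label{eq:V}
\int_{-R}^RV\le CR^{1-\alpha}.
\end{equation}
By \eqref{eq:cut} we have $\widehat\mu(\theta^{-n}\xi)=\sum_a\widehat{\nu_{n,a}}(\xi)\,\widehat\mu(a\xi)$. The Cauchy--Schwarz inequality then yields
\[
\sum_a\widehat{\sigma_{n,a}}\ \ge\ \widehat{\eta_n}/V .
\]
The function $V$ is continuous, positive and independent of $n$. Using \eqref{eq:vague}, then Cauchy--Schwarz again, and finally \eqref{eq:V}, we get
\[
\liminf_{n\to\infty}\int_{-R}^R\sum_a\widehat{\sigma_{n,a}}
\ \ge\ \ell'\int_{-R}^R\frac{|\xi|^{-\alpha}}{V(\xi)}\,d\xi
\ \ge\ \ell'R^{-\alpha}\frac{(2R)^2}{\int_{-R}^RV}\ \ge\ cR .
\]
Now \eqref{eq:atom} follows from \eqref{eq:fejer}, applied to each $\sigma_{n,a}$.

\medskip
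\noindent\emph{Step 2: the singularity is copied away from the origin.}
Take $u,v,y$ from Lemma~\ref{lem:twin}, and let $L$ be the common slope of $\phi_u$ and $\phi_v$. If $w,w'\in\W_n$ and $a_w=a_{w'}=a$, then
\[
\theta^{-n}\big(\phi_{wu}(x)-\phi_{w'v}(x')\big)=ay+(b_w-b_{w'})+aL(x-x').
\]
This number is within $2h$ of $ay$ whenever $|b_w-b_{w'}|\le h$ and $|x-x'|\le h$. Moreover $\mu\ge\sum_{w\in\W_n}p_wp_u\,\phi_{wu}\mu$, and likewise with $v$. It follows that
\[
\eta_n([ay-2h,ay+2h])\ \ge\ p_up_v\,M_2(h)\,\sigma_{n,a}([-h,h]).
\]
Sum over $a$ and let $n\to\infty$. For small $h$, we obtain from \eqref{eq:atom}
\[
\sum_{a\in\A^\pm}\eta_\infty([ay-2h,ay+2h])\ \ge\ c_0\,p_up_v\,M_2(h)\ \ge\ c\,h^\alpha .
\]
The left side is $O(h)$, because the density of $\eta_\infty$ is bounded near the non-zero points $ay$. This is impossible as $h\to0$, and the first assertion is proved.

\medskip
It remains to check \eqref{eq:intro-line}. If $M_2(r)\sim\ell r^\alpha$, then $\alpha\ge1$ by the above. So $S$ is bounded by \eqref{eq:fejer}, and $\mu$ has a density in $L^2$. Conversely, if $\mu$ has a density $f\in L^2$, then $\eta$ has a continuous density, equal to $\|f\|_2^2$ at $0$. Hence $M_2(r)\sim2\|f\|_2^2\,r$.
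\end{proof}

\subsection{Moments of all orders}

Under the open set condition, Step 1 is not needed. We work instead in a part of $K$ lying deep inside $U$, whose copies are isolated from the other cylinders. This use of Schief's theorem is standard; see for instance \cite{Ols}.

\begin{theorem}\label{th:moments}
Let $\mu$ be a lattice self-similar measure on $\R^d$ satisfying the open set condition and Assumption~\ref{ass:twin}. If $\tau(2)<1$, then for every real $q\ne1$ the function $r^{-\tau(q)}M_q(r)$ has no finite limit as $r\to0$.
\end{theorem}

\begin{proof}
Choose $x_0\in U\cap K$ and $\delta>0$ with $B(x_0,\delta)\subset U$. Choose a non-empty word $z$ such that $x_0\in\phi_z(K)$ and $3r_z\diam(K)\le\delta$. Put $\rho=r_z|y|$. Since $|y|\le\diam(K)$, we have
\begin{equation}\label{eq:deep}
B(x,2\rho)\subset U\qquad\text{for all }x\in\phi_z(K).
\end{equation}
For $0<h\le\min(1,\rho/2)$, set
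\[
\Delta(h)=\int_{\phi_z(K)}\big|\mu(B(x,\rho+h))^{q-1}-\mu(B(x,\rho-h))^{q-1}\big|\,\mu(dx).
\]

We first bound $\Delta(h)$ from below. By compactness, $\mu(B(x,\rho/2))$ is bounded away from $0$ on $K$. As $q\ne1$, the mean value theorem gives
\[
\Delta(h)\ge c\,(\mu\otimes\mu)\{(x,x'):\ x\in\phi_z(K),\ \rho-h<|x-x'|\le\rho+h\}.
\]
Let $x,x'\in K$ with $|x-x'|\le h$. The points $\phi_{zu}(x)$ and $\phi_{zv}(x)$ are at distance exactly $\rho$, and $|\phi_{zv}(x)-\phi_{zv}(x')|<h$. So the pair $(\phi_{zu}(x),\phi_{zv}(x'))$ belongs to the set above. Since $\mu\ge p_{zu}\,\phi_{zu}\mu$ and $\mu\ge p_{zv}\,\phi_{zv}\mu$, Lemma~\ref{lem:diag} gives
\begin{equation}\label{eq:Delta}
\Delta(h)\ge c\,p_{zu}p_{zv}\,M_2(h)\ge c\,h^{\tau(2)} .
\end{equation}

We now transport this estimate to small scales. For distinct $w,w'\in\W_n$, the open sets $\phi_w(U)$ and $\phi_{w'}(U)$ are disjoint, so $\phi_w(U)$ does not meet $\phi_{w'}(K)$. By \eqref{eq:cut} and \eqref{eq:deep},
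\[
\mu\big(B(\phi_w(x),r_wr)\big)=p_w\,\mu(B(x,r))\qquad(x\in\phi_z(K),\ r\le2\rho).
\]
The integrand defining $M_q(r)$ is monotone in $r$, in a direction that does not depend on $x$. Thus, for $a\in\A$, the quantity
\[
\big|M_q(a\theta^n(\rho+h))-M_q(a\theta^n(\rho-h))\big|
\]
is the $\mu$-integral of the absolute difference of the integrands. Decompose $\mu$ by \eqref{eq:cut}. Keep only the words with $r_w=a\theta^n$, and the points $\phi_w(x)$ with $x\in\phi_z(K)$. Each such word contributes $p_w^q\Delta(h)$. Summing over $a$ and using \eqref{eq:sumq} and \eqref{eq:Delta}, we find
\[
\sum_{a\in\A}\big|M_q(a\theta^n(\rho+h))-M_q(a\theta^n(\rho-h))\big|
\ \ge\ \Delta(h)\sum_{w\in\W_n}p_w^q\ \ge\ c\,\theta^{n\tau(q)}h^{\tau(2)} .
\]
Suppose that $r^{-\tau(q)}M_q(r)\to\ell<\infty$. Divide by $\theta^{n\tau(q)}$ and let $n\to\infty$. Then
\[
\ell\,\big|(\rho+h)^{\tau(q)}-(\rho-h)^{\tau(q)}\big|\sum_{a\in\A}a^{\tau(q)}\ \ge\ c\,h^{\tau(2)} .
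\]
The left side is $O(h)$, which contradicts $\tau(2)<1$.
\end{proof}

\begin{corollary}\label{cor:line}
Let $\mu$ be a lattice self-similar measure on $\R$ satisfying the open set condition. Unless $p_i=r_i$ for all $i$, the function $r^{-\tau(q)}M_q(r)$ has no finite limit, for any $q\ne1$.
\end{corollary}

\begin{proof}
Assumption~\ref{ass:twin} holds by Lemma~\ref{lem:twin}. Comparing the lengths of $U$ and of its images gives $\sum r_i\le1$. By Cauchy--Schwarz,
\[
\sum p_i^2/r_i\ \ge\ 1\Big/\sum r_i\ \ge\ 1,
\]
with equality throughout only if $p_i=r_i$ for all $i$. In all other cases $\tau(2)<1$.
\end{proof}

\section{Dimension greater than $d-1$}\label{sec:large}

\subsection{A power law forces Fourier decay}

If a distribution lives on a thin set, a large value of its Fourier transform at one point forces a large amount of energy at frequencies of nearly the same length. The next lemma is this form of the uncertainty principle.

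\begin{lemma}\label{lem:uncertainty}
Let $f$ be a distribution supported in a compact set $E\subset\R^d$. For all $\xi\in\R^d$ and $r>0$,
\[
|\widehat f(\xi)|^2\le C\,\Vol(E_r)\int\frac{|\widehat f(\zeta)|^2}{\big(1+r\big||\zeta|-|\xi|\big|\big)^4}\,d\zeta ,
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Fix a smooth function $\psi$ supported in the unit ball with $\int\psi=1$, and let $\psi_r=r^{-d}\psi(\cdot/r)$. The function $g=(e^{-2\pi i\xi\cdot x}f)*\psi_r$ is smooth and supported in $E_r$, and $\widehat g(\zeta)=\widehat f(\zeta+\xi)\widehat\psi(r\zeta)$. Hence
\[
|\widehat f(\xi)|^2=\Big|\int g\Big|^2\le\Vol(E_r)\,\|g\|_2^2
=\Vol(E_r)\int|\widehat f(\zeta)|^2\,|\widehat\psi(r(\zeta-\xi))|^2\,d\zeta .
\]
Finally, $|\widehat\psi(\zeta)|^2\le C(1+|\zeta|)^{-4}$ and $|\zeta-\xi|\ge\big||\zeta|-|\xi|\big|$.
\end{proof}

The following theorem does not involve self-similarity.

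\begin{theorem}\label{th:decay}
Let $d-1<s<d$, and let $E\subset\R^d$ be compact with $\Vol(E_r)\le Cr^{d-s}$ for small $r$.
\begin{enumerate}
\item If $\mu$ is a probability measure on $E$ and $r^{-s}M_2(r)$ has a finite limit, then $\widehat\mu(\xi)\to0$ as $|\xi|\to\infty$.
\item If $\Omega$ is a bounded Borel set with $\partial\Omega\subset E$ and $r^{s-2d}\X(r)$ has a finite limit, then $\widehat{\1_\Omega}(\xi)=o(|\xi|^{s-d})$ as $|\xi|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gamma=d-s\in(0,1)$. Fix $\kappa\ge2$ and put $\varphi(x)=(1+\kappa|x-1|)^{-4}$ for $x\ge0$. We will use the bounds
\begin{equation}\label{eq:kappa}
\int_0^\infty x^{\gamma-1}\varphi(x)\,dx\le\frac C\kappa,\qquad
\int_0^\infty x^{1-\gamma}\varphi(x)\,dx\le\frac1\kappa .
\end{equation}
For the first, note that $\varphi\le(2/\kappa)^4$ on $[0,1/2]$ and that $x^{\gamma-1}\le2$ on $[1/2,\infty)$. For the second, note that $x^{1-\gamma}\le1+\kappa|x-1|$. In both parts we write $\lambda=|\xi|$ and apply Lemma~\ref{lem:uncertainty} with $r=\kappa/\lambda$.

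\medskip
\noindent\emph{Part 1.}
By Lemma~\ref{lem:tauber}, $\lambda^{-\gamma}S(\lambda)$ tends to a finite limit $\ell$. It is therefore bounded on $(0,\infty)$, since $S(\lambda)\le C\lambda^d$. Integration by parts and dominated convergence give
\begin{align*}
\lambda^{-\gamma}\int|\widehat\mu(\zeta)|^2\varphi(|\zeta|/\lambda)\,d\zeta
&=-\int_0^\infty\varphi'(x)\,\lambda^{-\gamma}S(\lambda x)\,dx\\
&\longrightarrow\ \ell\gamma\int_0^\infty x^{\gamma-1}\varphi(x)\,dx .
\end{align*}
Take $f=\mu$ in Lemma~\ref{lem:uncertainty}. As $\Vol(E_r)\le C\kappa^\gamma\lambda^{-\gamma}$ for large $\lambda$, \eqref{eq:kappa} yields
\[
\limsup_{|\xi|\to\infty}|\widehat\mu(\xi)|^2\le C\kappa^{\gamma-1}.
\]
Now let $\kappa\to\infty$.

\medskip
\noindent\emph{Part 2.}
By Lemma~\ref{lem:tauber}, $\lambda^\gamma T(\lambda)$ tends to a finite limit $\ell$. It is bounded on $(0,\infty)$, since $T\le\Vol(\Omega)$. Let $f$ be the derivative of $\1_\Omega$ in the direction $\xi/\lambda$. It is supported in $E$, and
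\[
|\widehat f(\xi)|=2\pi\lambda\,|\widehat{\1_\Omega}(\xi)|,\qquad
|\widehat f(\zeta)|\le2\pi|\zeta|\,|\widehat{\1_\Omega}(\zeta)| .
\]
Put $\Phi(x)=x^2\varphi(x)$, so that $\Phi(0)=0$. For large $\lambda$, Lemma~\ref{lem:uncertainty} gives
\begin{align*}
\lambda^{2\gamma}|\widehat{\1_\Omega}(\xi)|^2
&\le C\kappa^\gamma\lambda^\gamma\int|\widehat{\1_\Omega}(\zeta)|^2\,\Phi(|\zeta|/\lambda)\,d\zeta\\
&=C\kappa^\gamma\int_0^\infty\Phi'(x)\,\lambda^\gamma T(\lambda x)\,dx .
\end{align*}
The function $|\Phi'(x)|x^{-\gamma}$ is integrable. By dominated convergence, the last integral tends to $\ell\gamma\int_0^\infty x^{1-\gamma}\varphi(x)\,dx$. By \eqref{eq:kappa}, the upper limit of the left side is at most $C\kappa^{\gamma-1}$. Let $\kappa\to\infty$.
\end{proof}

It is classical that self-similar measures with an integer base fail to decay along geometric progressions; the argument goes back to work such as \cite{Erd}. This gives a first application.

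\begin{corollary}\label{cor:sponge}
Let $b\ge2$ be an integer and $e_1,\dots,e_d$ a basis of $\R^d$. Let $t_1,\dots,t_N$ be distinct points of the form $\sum c_je_j$ with $c_j\in\{0,\dots,b-1\}$, where $2\le N<b^d$. Let $\mu$ be the self-similar measure with equal weights for the maps $x\mapsto(x+t_i)/b$, and put $s=\ln N/\ln b$. If $s<1$ or $s>d-1$, then $r^{-s}M_2(r)$ has no finite limit.
\end{corollary}

\begin{proof}
The open set condition holds with the open parallelepiped spanned by the $e_j$. Assumption~\ref{ass:twin} is clear, and $\tau(2)=s$. So Theorem~\ref{th:moments} covers the case $s<1$.

Let $s>d-1$. The support $K$ is covered by $N^n$ sets of diameter at most $Cb^{-n}$, so $\Vol(K_r)\le Cr^{d-s}$. Let $\Lambda$ be the lattice generated by the $e_j$, and $\Lambda^*$ its dual. The image of $\mu$ in $\R^d/\Lambda$ is singular, so $\widehat\mu(\xi)\ne0$ for some $\xi\in\Lambda^*\setminus\{0\}$. For every $\zeta\in\Lambda^*$, self-similarity gives
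\[
\widehat\mu(b\zeta)=\frac1N\sum_{k=1}^Ne^{-2\pi i\,t_k\cdot\zeta}\,\widehat\mu(\zeta)=\widehat\mu(\zeta).
\]
Thus $\widehat\mu(b^n\xi)$ does not tend to $0$, and Theorem~\ref{th:decay} applies.
\end{proof}

This covers the Sierpi\'nski gasket, the Sierpi\'nski carpet and the Menger sponge. In the plane, it covers every measure of this family whose dimension is not an integer.

\subsection{The Von Koch snowflake}

Identify $\R^2$ with $\mathbb{C}$. Let $\omega=e^{i\pi/3}$ and $\Lambda=\mathbb{Z}+\omega\mathbb{Z}$. Start from the triangle $\Omega_0$ with vertices $0,1,\omega$. The polygon $\Omega_{n+1}$ is obtained by attaching an outward equilateral triangle to the middle third of each side of $\Omega_n$. The snowflake $\Omega$ is the interior of $\bigcup_n\Omega_n$. Throughout this subsection, $s=\ln4/\ln3$.

\begin{proposition}\label{prop:peak}
There are $\xi\ne0$ and $A\ne0$ such that $\widehat{\1_\Omega}(3^n\xi)=A\,(4/9)^n$ for all $n\ge1$.
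\end{proposition}

\begin{proof}
Let $P$ be the union of all the triangles that the construction builds, at all stages, over the side $[0,1]$ of $\Omega_0$. They have disjoint interiors, so
\[
\Vol(P)=\frac{\sqrt3}4\sum_{m\ge1}4^{m-1}9^{-m}=\frac{\sqrt3}{20}.
\]
The polygon $\Omega_n$ is a union of cells of the triangular lattice $3^{-n}\Lambda$, and it has $3\cdot4^n$ sides. Oriented counterclockwise, a side $e$ goes from some $z_e\in3^{-n}\Lambda$ to $z_e+3^{-n}\omega^{j(e)}$, with $j(e)\in\{0,\dots,5\}$. Almost everywhere,
\begin{equation}\label{eq:bumps}
\1_\Omega=\1_{\Omega_n}+\sum_e\1_{z_e+3^{-n}\omega^{j(e)}P}.
\end{equation}

Let $n\ge1$. The star $\Omega_1$ is invariant under the rotation of angle $\pi/3$ about its centre $(1+\omega)/3$, and hence so is $\Omega_n$. The centre belongs to $3^{-n}\Lambda$. So this rotation preserves the lattice, and it exchanges the upward and downward cells. Therefore $\Omega_n$ contains equally many cells of the two kinds, and each value of $j(e)$ occurs $4^n/2$ times.

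Let $\xi\in\Lambda^*\setminus\{0\}$. Translations by $3^{-n}\Lambda$ do not change a Fourier transform at the frequency $3^n\xi$. An upward and a downward cell can be translated to form a fundamental parallelogram, whose transform vanishes at this frequency. So $\widehat{\1_{\Omega_n}}(3^n\xi)=0$, and \eqref{eq:bumps} gives
\[
\widehat{\1_\Omega}(3^n\xi)=\frac12\Big(\frac49\Big)^n\,G(\xi),\qquad
G(\xi)=\sum_{j=0}^5\widehat{\1_{\omega^jP}}(\xi).
\]

It remains to find $\xi\in\Lambda^*\setminus\{0\}$ with $G(\xi)\ne0$. Up to the factor $\sqrt3/2$, which is the covolume of $\Lambda$, the numbers $G(\xi)$ are the Fourier coefficients of the bounded periodic function
\[
Q(x)=\sum_{z\in\Lambda}\sum_{j=0}^5\1_{\omega^jP}(x+z).
\]
This function takes integer values, whereas its mean is
\[
\frac{6\,\Vol(P)}{\sqrt3/2}=\frac35 .
\]
So it is not almost everywhere constant, and $G(\xi)\ne0$ for some $\xi\in\Lambda^*\setminus\{0\}$.
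\end{proof}

\begin{theorem}\label{th:koch}
For the Von Koch snowflake, none of the functions
\[
r^{s-4}\X(r),\qquad t^{s/2-1}H(t),\qquad\lambda^{2-s}T(\lambda)
\]
has a finite limit as $r\to0$, $t\to0$, $\lambda\to\infty$ respectively. Moreover, \eqref{eq:intro-koch} holds.
\end{theorem}

\begin{proof}
The boundary is covered by $3\cdot4^n$ discs of radius $3^{-n}$, so $\Vol((\partial\Omega)_r)\le Cr^{2-s}$ for small $r$. Since $(4/9)^n=(3^n)^{s-2}$, Proposition~\ref{prop:peak} shows that $\widehat{\1_\Omega}(\xi)$ is not $o(|\xi|^{s-2})$. By Theorem~\ref{th:decay}, $r^{s-4}\X(r)$ has no finite limit. By Lemma~\ref{lem:tauber}, neither do the two other functions.

A point of $\Omega$ within distance $r$ of $\Omega^c$ lies in $(\partial\Omega)_r$. Hence
\[
\X(r)\le\pi r^2\,\Vol((\partial\Omega)_r)\le Cr^{4-s}.
\]
For the lower bound we use two results of Lachi\`eze-Rey and Vega. For the snowflake and small $r$, they prove that $\Vol((\partial\Omega)_r)\ge cr^{2-s}$ \cite[Proposition 1]{LRV}, and that $\X(r)\ge cr^2\,\Vol((\partial\Omega)_r)$ \cite[Theorem 1, Example 1, Lemma 3 and Proposition 2]{LRV}. So $r^{s-4}\X(r)$ stays between two positive constants and does not converge, which is \eqref{eq:intro-koch}.
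\end{proof}

\begin{remark}
Place a small copy of $\Omega$ in the flat torus. Let $(e_j)$ be an orthonormal basis of Laplace eigenfunctions with frequencies $\lambda_j$. By \cite[Theorem 1.2]{HX}, an expansion
\[
\sum_{\lambda_j\le\lambda}\Big|\int_\Omega e_j\Big|^2=\Vol(\Omega)-C_\Omega\lambda^{s-2}+o(\lambda^{s-2}),\qquad C_\Omega>0,
\]
holds if and only if $r^{s-4}\X(r)$ has a positive finite limit. Theorem~\ref{th:koch} shows that there is no such expansion.
\end{remark}

\subsection{The thresholds}

\begin{example}
Lebesgue measure on $[0,1]$ is self-similar for the lattice system $x/2$, $(x+1)/2$. Here $\tau(2)=1$ and $M_2(r)=2r-r^2$ for $r\le1$. So the strict inequalities $\alpha<1$ and $\tau(2)<1$ in Theorems~\ref{th:line} and~\ref{th:moments} are needed.
\end{example}

\begin{example}
For the unit square $\Omega$, we have $\Vol(\Omega\setminus(\Omega+x))=|x_1|+|x_2|-|x_1x_2|$ for small $x$. Hence $r^{-3}\X(r)$ converges. Yet $|\widehat{\1_\Omega}(\xi)|=1/(\pi|\xi|)$ at the points $\xi=(k+1/2,0)$, $k\in\mathbb{N}$. So the second part of Theorem~\ref{th:decay} fails for $s=d-1$.
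\end{example}

\begin{remark}\label{rem:open}
In $\R^d$ with $d\ge2$, we have not treated lattice measures with $1\le\tau(2)\le d-1$, nor those of larger dimension whose Fourier transform tends to $0$. For $d\ge3$, Theorem~\ref{th:moments} also leaves out systems that fail Assumption~\ref{ass:twin}. Finally, $H$ is the heat loss for the free heat equation. The Dirichlet heat content of the snowflake has its own periodic coefficient \cite{FLV}, and our argument does not show that it is non-constant.
\end{remark}

\end{document}
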